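\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\cb}{\mathcal{CB}}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cp}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{Rigidity of the compression body graph via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biringer and Vlamis proved that every automorphism of the compression body graph of a closed, orientable surface of genus at least two comes from a mapping class. We give a short proof, the same in every genus, by showing that inclusion of compression bodies determines which curves are disjoint.
\end{abstract}

\maketitle

\section{Introduction}

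Fix a closed, connected, orientable surface $S$ of genus $g$. An \emph{$S$-compression body} is a compact, orientable, irreducible $3$-manifold $C$, together with an identification of $S$ with a component of $\partial C$, for which $\pi_1S\to\pi_1C$ is onto. We do not distinguish two of these if they are homeomorphic by a map that is the identity on $S$, and we write $C\subset E$ if $C$ embeds in $E$ by such a map. The product $S\times[0,1]$ is called \emph{trivial}.

The nontrivial $S$-compression bodies are the vertices of the \emph{compression body graph} $\cb(S)$, in which two distinct vertices span an edge when one is included in the other. Let $\Mod(S)$ be the group of isotopy classes of homeomorphisms of $S$, orientation reversing ones included. It acts on $\cb(S)$ by changing the identification with $S$. Our aim is a simple proof of the following.

\begin{Thm}[Biringer--Vlamis \cite{BV}]\label{main}
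If $g\geq2$, every automorphism of $\cb(S)$ is induced by an element of $\Mod(S)$.
\end{Thm}

It will be clear from \S\ref{sec:cb} that a mapping class acts trivially on $\cb(S)$ exactly when it fixes every curve. So $\Aut(\cb(S))$ is $\Mod(S)$ for $g\geq 3$, and is its quotient by the hyperelliptic involution for $g=2$. As for coarse geometry, Maher and Schleimer \cite{MS} showed that $\cb(S)$ is a hyperbolic graph of infinite diameter.

The model for results of this kind is Ivanov's theorem on the \emph{curve graph}, which has a vertex for each isotopy class of essential simple closed curves and an edge for each disjoint pair. It is the only rigidity theorem we use.

\begin{Thm}[Ivanov \cite{Iv}; see also Luo \cite{Luo}]\label{ivanov}
If $g\geq2$, every automorphism of the curve graph of $S$ is induced by an element of $\Mod(S)$.
\end{Thm}

The only earlier proof of Theorem \ref{main} that we know is the original one. It develops a height function on compression bodies and shows, by way of chromatic numbers and a separate argument in genus two, that height is preserved. It then introduces a \emph{torus complex}, whose rigidity is reduced by a study of curve configurations to Schmutz Schaller's analogue \cite{Sch} of Theorem \ref{ivanov}. This controls the non-separating curves. The separating ones are recovered using projections to curve graphs, which have infinite diameter \cite{MM}.

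We need none of these steps. (In particular, we do not reprove rigidity of the torus complex.) The main new ingredient is Lemma \ref{twist}, which describes, in terms of inclusion alone, a large family of compression bodies fixed by a given Dehn twist. This leads directly to the curve graph.

Several ideas are taken from \cite{BV}: letting an automorphism act on curves through the bodies $S[a]$ obtained by compressing one curve, asking when a link is a join, and recognizing toroidal interior boundary by a finiteness property. Lemmas \ref{systems} and \ref{product} and Corollary \ref{small} are standard; compare \cite{Bon} and \cite[\S2]{BV}. Lemma \ref{surgery} is the classical outermost arc argument, used for finiteness in the manner of Casson and Long \cite{CL}. All of these are proved below, and no result of \cite{BV} is assumed.

\subsection{Sketch of the proof of Theorem \ref{main}}
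Let $f$ be an automorphism of $\cb(S)$. In \S\ref{sec:inv} we see from links that $f$ either preserves the minimal vertices or exchanges them with the maximal ones. In the first case $f$ preserves inclusion and permutes the bodies $S[a]$, so it permutes the curves on $S$. In \S\ref{sec:disj} we show that this permutation preserves disjointness, and Theorem \ref{ivanov} applies. The second case is excluded in \S\ref{sec:proof} by applying the first to the conjugate of a Dehn twist by $f$.

\section{Compression bodies}\label{sec:cb}

In this section $S$ may have any positive genus. A \emph{curve} is an essential simple closed curve, usually taken up to isotopy, and its \emph{type} is separating or non-separating. Curves $a,x$ are \emph{disjoint} if $i(a,x)=0$, and \emph{cross} otherwise. A \emph{multicurve} is a possibly empty set of pairwise disjoint curves. We write $T_a$ for the Dehn twist about $a$. If $a$ crosses $x$, then the curves $T_a^n(x)$, $n\in\mathbb Z$, are all distinct \cite[Proposition 3.2]{FM}.

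A curve on $S$ is a \emph{meridian} of $C$ if it bounds a disk in $C$ or equivalently, by Dehn's Lemma, if it is null-homotopic in $C$. The set $\cd(C)$ of meridians satisfies $\cd(\phi C)=\phi\,\cd(C)$ for $\phi\in\Mod(S)$. Two meridians of $C$ have algebraic intersection number zero, since the arcs in which their disks meet pair off crossings of opposite sign. In particular, $\pi_1C\neq1$.

Given a multicurve $A$, let $S_A$ be the closed surface obtained by cutting $S$ along $A$ and filling each boundary circle with a disk, called a \emph{cap}. Let $S[A]$ be the compression body made from $S\times[0,1]$ by attaching $2$-handles along $A\times\{0\}$ and filling the resulting spheres with balls. Its \emph{interior boundary} $\partial_-S[A]=\partial S[A]\smallsetminus S$ consists of the components of $S_A$ of positive genus. Cutting $S[A]$ along the disks bounded by $A$ leaves $\partial_-S[A]\times[0,1]$ and some balls.

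\begin{Lem}\label{systems}
If $A\subset\cd(C)$ is a multicurve, then $S[A]\subset C$, with equality when $A$ is a maximal multicurve in $\cd(C)$. Hence $\cd(C)$ determines $C$, and $C\subset E$ if and only if $\cd(C)\subset\cd(E)$.
\end{Lem}

\begin{proof}
The curves of $A$ bound disjoint disks. A regular neighborhood of the union of $S$ and these disks, together with the balls bounded by its boundary spheres, is a copy $W$ of $S[A]$.

Suppose $A$ is maximal. Each component of $\partial_-W$ is $\pi_1$-injective in $W$. It is also $\pi_1$-injective on its other side. Otherwise the Loop Theorem gives a compressing disk whose boundary misses the caps, and extending this disk to $S$ gives a meridian that could be added to $A$. Since $\pi_1W\to\pi_1C$ is onto, van Kampen's Theorem now shows that each component $M$ of $\overline{C\smallsetminus W}$ meets $W$ in a single surface $F$, and that $\pi_1F\to\pi_1M$ is an isomorphism. A compact, orientable, irreducible $3$-manifold with such a boundary component is $F\times[0,1]$, by \cite[Theorem 10.2]{Hem}. So $C$ is $W$ with collars attached.
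\end{proof}

Thus the $S$-compression bodies form a partially ordered set $\cp(S)$. Its least element is the trivial body, which we denote by $0$.

\begin{Lem}\label{product}
Let $F_1,\dots,F_n$ be the components of $\partial_-S[A]$. Gluing $F_i$-compression bodies $C_i$ to $S[A]$ defines an order isomorphism
\[\cp(F_1)\times\dots\times\cp(F_n)\longrightarrow\{C\in\cp(S):S[A]\subset C\}.\]
A loop on $F_i$ is null-homotopic in the glued body $C$ if and only if it is null-homotopic in $C_i$.
\end{Lem}

\begin{proof}
Write $C_i=F_i[B_i]$, with $B_i$ missing the caps. The glued body is then $S[A\cup B_1\cup\dots\cup B_n]$. Every $C\supset S[A]$ arises in this way: by Lemma \ref{systems} it has the form $S[A\cup B]$, and it is unchanged if we discard curves of $B$ that are trivial or repeated on $S_A$.

Cutting $C$ along the disks bounded by $A$ leaves copies of the $C_i$ and some balls, so each $\pi_1C_i$ is a free factor of $\pi_1C$. This proves the last assertion. Hence, for a second glued body $C'$, we have $C\subset C'$ if and only if $B_i\subset\cd(C_i')$ for all $i$, that is, $C_i\subset C_i'$ for all $i$.
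\end{proof}

It follows that the maximal elements of $\cp(S)$ are those without interior boundary, the \emph{handlebodies}. Every $S[A]$ lies in one, as $A$ extends to a pants decomposition. There is more than one handlebody, since curves that meet once are never meridians of the same body.

\subsection{Small compression bodies}
As in \cite{BV}, the bodies $S[a]$, for $a$ a single curve, are called \emph{small}. The next lemma finds their meridians, and will be used again in \S\ref{sec:disj}.

\begin{Lem}\label{surgery}
Suppose that $a$ crosses $x$. There is a finite set $Y$ of curves, disjoint from $a$ and essential on $S_a$, such that every $C$ with $a,x\in\cd(C)$ has a meridian in $Y$.
\end{Lem}

\begin{proof}
Put $a$ and $x$ in minimal position. On $S_a$, the curve $x$ becomes a system of arcs with $i(a,x)$ endpoints on each of the two caps. For each arc $\beta$ with both ends on the same cap, let $y_\beta$ be the union of $\beta$ and an arc of the boundary of that cap. Let $Y$ be the set of all $y_\beta$.

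If $a,x\in\cd(C)$, they bound transverse disks that meet only in arcs. An outermost arc on the disk of $x$ cuts off a subdisk lying on one side of the disk of $a$. This subdisk meets $x$ in an arc $\beta$ as above, and shows that $y_\beta$ is null-homotopic in $C$.

It remains to see that each $y_\beta$ is essential on $S_a$. Call the caps $K,K'$, with $\beta$ ending on $K$. If $y_\beta$ is inessential, then $\beta$ and one of the two arcs of $\partial K$ bound a disk $\Delta\subset S_a$ whose interior misses $K$. As $a$ and $x$ form no bigon, $K'\subset\Delta$. An arc leaving $K'$ stays in the annulus $\Delta\smallsetminus K'$ and cannot return to $K'$ without forming a bigon, so it ends on $K$. Counting the ends of $\beta$ as well, we find more endpoints on $K$ than on $K'$, a contradiction.
\end{proof}

\begin{Cor}\label{small}
Let $g\geq2$. If $a$ is separating, it is the only meridian of $S[a]$. If $a$ is non-separating, the other meridians of $S[a]$ are the boundaries of the one-holed tori containing $a$, and there are infinitely many of them.
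\end{Cor}

\begin{proof}
By Lemma \ref{product}, no meridian of $S[a]$ is essential on $S_a$. So by Lemma \ref{surgery}, the meridians $x\neq a$ are exactly the curves that are disjoint from $a$ and bound a disk on $S_a$. This disk must contain both caps, which means that $a$ is non-separating and $x$ bounds a one-holed torus containing $a$. For non-separating $a$, the neighborhoods of $a\cup b$ with $i(a,b)=1$ are such tori, and they carry infinitely many different subgroups of $H_1(S)$.
\end{proof}

In particular, when $g\geq2$ the body $S[a]$ determines $a$, every vertex of $\cb(S)$ has a separating meridian, and \emph{the minimal vertices of $\cb(S)$ are the bodies $S[s]$ with $s$ separating}.

\subsection{Separating meridians}
A compression body is determined by the minimal vertices below it.

\begin{Lem}\label{sep}
Let $g\geq2$. If every separating meridian of $C$ is a meridian of $E$, then $C\subset E$.
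\end{Lem}

\begin{proof}
Let $a$ be a non-separating meridian of $C$. View $S$ as a regular $4g$-gon with opposite sides identified. The segments joining midpoints of opposite sides give simple loops $x_1,\dots,x_{2g}$ that generate $\pi_1S$, and any two of them cross exactly once, at the center. After a change of coordinates, $x_1=a$.

For $j>1$, the commutator $[x_1,x_j]$ is freely homotopic to the boundary of a neighborhood of $x_1\cup x_j$. This is a separating meridian of $C$, and hence of $E$. So $x_1$ is central in $\pi_1E$. But a separating meridian splits $\pi_1E$ as a free product of the nontrivial fundamental groups of two compression bodies, and such a product has trivial center. Thus $a\in\cd(E)$, and Lemma \ref{systems} applies.
\end{proof}

\section{Invariance of small compression bodies}\label{sec:inv}

From now on $g\geq2$. This section proves the following alternative, whose second case will be ruled out in \S\ref{sec:proof}.

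\begin{Prop}\label{alternative}
Every $f\in\Aut(\cb(S))$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $f$ is an order automorphism, and there is a type-preserving permutation $f_*$ of the curves on $S$ such that $f(S[a])=S[f_*a]$ for all $a$.
\item[(ii)] $f$ exchanges the set of minimal vertices with the set of handlebodies.
\end{enumerate}
\end{Prop}

\subsection{Links of extremal vertices}
Call a vertex \emph{extremal} if it is minimal or maximal. A graph is a \emph{join} if its vertices can be divided into two nonempty parts, with every vertex of one adjacent to every vertex of the other.

\begin{Lem}\label{links}
A vertex of $\cb(S)$ is extremal if and only if its link is not a join.
\end{Lem}

\begin{proof}
The link of a non-extremal vertex is the join of the vertices below it and those above it.

Conversely, suppose a link is a join. Any set $X$ of pairwise incomparable vertices of the link lies in one part, and so has a common neighbor in the link. By transitivity, that neighbor is above all of $X$ or below all of $X$. For each extremal vertex we give a set $X$ with no such neighbor.

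For a handlebody $H$, let $X$ be the set of minimal vertices below $H$. No vertex is below them all, and by Lemma \ref{sep} only $H$ is above them all.

For a minimal vertex $S[s]$, Lemma \ref{product} identifies the link with $\cp(F_1)\times\cp(F_2)\smallsetminus\{(0,0)\}$. Choose handlebodies $H_1\neq H_1'$ in $\cp(F_1)$ and $H_2$ in $\cp(F_2)$, and let
\[X=\{(H_1,0),\ (H_1',0),\ (0,H_2)\}.\]
Nothing is above the first two, and only $(0,0)$ is below the last two.
\end{proof}

\begin{Lem}\label{connected}
The extremal vertices span a connected bipartite graph, whose two classes are the minimal vertices and the handlebodies.
\end{Lem}

\begin{proof}
Only connectivity needs proof. For a curve $a$, the handlebodies containing $S[a]$ are all adjacent to one minimal vertex, so they lie in a single component. Disjoint curves are meridians of a common handlebody, so they give the same component. As the curve graph is connected \cite[Theorem 4.3]{FM}, one component contains all handlebodies, and hence all minimal vertices too.
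\end{proof}

\subsection{The proof of Proposition \ref{alternative}}
We first express the absence of non-separating meridians in terms of the order. The idea is that of \cite[Lemma 3.3]{BV}. Write $[E,H]=\{V:E\subset V\subset H\}$.

\begin{Lem}\label{count}
All meridians of $C$ are separating if and only if there are $C\subset E\subset H$ such that $H$ is a handlebody and $[E,H]$ has exactly $2^g$ elements.
\end{Lem}

\begin{proof}
By Lemma \ref{product}, $[E,H]$ is a product of intervals $[0,H_i]$, with one handlebody $H_i$ for each component of $\partial_-E$. Such a factor has two elements if $H_i$ is a solid torus, and is otherwise infinite by Corollary \ref{small}. So $[E,H]$ has $2^g$ elements exactly when $\partial_-E$ consists of $g$ tori.

Let $\gamma(C)$ be the total genus of $\partial_-C$. Cutting a surface along a curve and capping preserves total genus if the curve separates its component, and lowers it otherwise. So by Lemma \ref{systems}, $\gamma$ does not increase as $C$ grows, and $\gamma(C)=g$ exactly when all meridians of $C$ are separating. If $\gamma(C)=g$, we obtain $E$ by compressing separating curves on the interior boundary until only tori remain. Conversely, if $E$ exists, then $g\geq\gamma(C)\geq\gamma(E)=g$.
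\end{proof}

\begin{proof}[Proof of Proposition \ref{alternative}]
By Lemmas \ref{links} and \ref{connected}, either (ii) holds or $f$ permutes the minimal vertices. Assume the latter. The minimal vertices contained in $C$ are those equal or adjacent to $C$, so Lemma \ref{sep} shows that $f$ is an order automorphism. By Lemma \ref{count}, it preserves the set of vertices that have a non-separating meridian. By Corollary \ref{small}, the minimal elements of this set are the bodies $S[a]$ with $a$ non-separating. So $f$ permutes the small compression bodies of each type.
\end{proof}

\section{Disjoint curves}\label{sec:disj}

We now come to the main step.

\begin{Prop}\label{disjoint}
In case \textup{(i)} of Proposition \ref{alternative}, $f_*$ is an automorphism of the curve graph.
\end{Prop}

For a non-separating curve $a$, let $\cf(a)$ be the set of vertices $C$ such that $C$ and $S[a]$ have both a common lower bound and a common upper bound among the vertices of $\cb(S)$. Here a bound is allowed to equal $C$ or $S[a]$, but the trivial body is not a vertex.

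\begin{Lem}\label{twist}
The twist $T_a$ fixes every $C\in\cf(a)$.
\end{Lem}

\begin{proof}
The lower bound gives a separating meridian $t$ common to $C$ and $S[a]$. By Corollary \ref{small}, $t$ bounds a one-holed torus $R$ containing $a$. Write $C=S[A]$ with $t\in A$. Because of the upper bound, every curve of $A$ has algebraic intersection number zero with $a$. The only curves in $R$ with this property are $t$ and $a$. So $A$ is disjoint from $a$, and is fixed by $T_a$.
\end{proof}

This detects disjointness for curves of different types.

\begin{Lem}\label{mixed}
Let $a$ be non-separating and let $s$ be separating. Then $a$ and $s$ are disjoint if and only if $s$ is the only curve that is a meridian of every $C\in\cf(a)$ containing $S[s]$.
\end{Lem}

\begin{proof}
By Lemma \ref{twist}, $T_a(s)$ is a meridian of every such $C$. If $a$ crosses $s$, then $T_a(s)\neq s$.

Suppose that $a$ and $s$ are disjoint, and let $F$ be the component of $S_s$ containing $a$. Note that $a$ does not separate $F$. If $F$ is a torus, then $S[s]\subset S[a]$. So $S[s]$ itself lies in $\cf(a)$, and its only meridian is $s$.

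Otherwise, Corollary \ref{small} gives curves $t_1,t_2,\dots$, pairwise non-isotopic on $F$, each bounding a one-holed torus that contains $a$. We may take these tori to miss the cap, so that they lie on $S$. Each $C_n=S[s,t_n]$ belongs to $\cf(a)$, with lower bound $S[t_n]$ and upper bound $S[s,t_n,a]$.

Assume that some $x\neq s$ is a meridian of every $C_n$. Then there is a curve $y$, disjoint from $s$ and essential on $S_s$, that is a meridian of $C_m$ and $C_n$ for some $m\neq n$. Indeed, take $y=x$ if $x$ is disjoint from $s$, and otherwise use Lemma \ref{surgery} and the pigeonhole principle. By Lemma \ref{product}, $y$ lies on $F$ and is a meridian of both $F[t_m]$ and $F[t_n]$. Corollary \ref{small} then gives $t_m=y=t_n$ on $F$, a contradiction.
\end{proof}

The case of two curves of the same type reduces to the previous one.

\begin{Lem}\label{same}
Let $x\neq y$ be curves of the same type, and let $Z$ be the set of curves of the other type that are disjoint from both. Then $x$ and $y$ are disjoint if and only if they are the only curves of their type that are disjoint from all of $Z$.
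\end{Lem}

\begin{proof}
If $x$ crosses $y$, the infinitely many curves $T_x^n(y)$ are disjoint from all of $Z$.

Suppose that $x$ and $y$ are disjoint. It suffices to show that each component $R$ of $S\smallsetminus(x\cup y)$ is filled by curves of $Z$. First, $R$ contains some $z\in Z$. If $x\cup y$ separates $S$, then $R$ has at most two boundary components and is not a disk or an annulus, so it contains a one-holed torus and hence curves of both types. If $x\cup y$ does not separate, choose a curve $b$ that meets $x$ once and misses $y$, and let $z$ bound a neighborhood of $x\cup b$.

Because of its type, $z$ is not peripheral in $R$. Its images under homeomorphisms supported in $R$ all lie in $Z$. The subsurface they fill is invariant under every Dehn twist in $R$, so it has no boundary curve that is non-peripheral in $R$. It is therefore all of $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disjoint}]
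Since $f$ is an order automorphism, $f(\cf(a))=\cf(f_*a)$. Since $x\in\cd(C)$ is equivalent to $S[x]\subset C$, we also have
\begin{equation}\label{eq:disks}
\cd(f(C))=f_*\cd(C).
\end{equation}
So by Lemma \ref{mixed}, $f_*$ and its inverse preserve disjointness of curves of different types. By Lemma \ref{same}, they then preserve disjointness of curves of the same type.
\end{proof}

\section{From automorphisms to mapping classes}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Aut(\cb(S))$, and suppose first that $f$ satisfies (i) of Proposition \ref{alternative}. By Proposition \ref{disjoint} and Theorem \ref{ivanov}, $f_*$ is induced by some $\phi\in\Mod(S)$. By \eqref{eq:disks}, the bodies $f(C)$ and $\phi C$ have the same meridians for every $C$, so they are equal. Thus $f$ is induced by $\phi$.

It remains to exclude (ii). Suppose it holds, choose a separating curve $s$, and let $H$ be the handlebody $f(S[s])$. The twist $T_s$ fixes every neighbor of $S[s]$, since each has the form $S[A]$ with $s\in A$. It also acts on $\cb(S)$ with infinite order, as one sees on small compression bodies. So $fT_sf^{-1}$ is an automorphism of infinite order that fixes every neighbor of $H$. It preserves the set of minimal vertices, so by the first paragraph it is induced by a mapping class $\psi$. Then $\psi$ has infinite order and fixes every meridian of $H$.

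No such mapping class exists. View $H$ as a thickening of a trivalent graph without loop edges, for instance a cycle of length $2g-2$ with alternate edges doubled. The disks dual to the edges give a pants decomposition $P\subset\cd(H)$. As $\psi$ fixes each curve of $P$, some positive power $\psi^k$ is a product $\prod_{p\in P}T_p^{n_p}$. Each $p\in P$ borders two different pairs of pants, which together form a four-holed sphere. This contains a curve $q$ that crosses $p$ and no other curve of $P$. All four boundary curves are meridians, so $q$ is a meridian too. Hence $q=\psi^k(q)=T_p^{n_p}(q)$, which forces $n_p=0$. Therefore $\psi^k=1$, a contradiction.
\end{proof}

\end{document}
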